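\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\Ltt}[1]{\|{#1}\|_2^2}
\newcommand{\Ltf}[1]{\|{#1}\|_2^4}
\newcommand{\Lff}[1]{\|{#1}\|_4^4}
\newcommand{\normrat}[1]{\|{#1}\|_4/\|{#1}\|_2}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{step}{Step}
\title[Multivariable Rudin-Shapiro polynomials]{Asymptotic $L^4$ norm of multivariable Rudin-Shapiro polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\section*{Abstract}
Katz proved that for every $n>1$ there are $n$-variable polynomials with coefficients in $\{-1,1\}$ whose asymptotic ratio of norms $\normrat{f}$ is smaller than that of a product of $n$ univariate polynomials of Jedwab, Katz, and Schmidt.
His proof uses Gauss sums, the Weil bound, and an optimization in $2n$ real variables.
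We give a proof of less than a page that uses only the parallelogram law, the orthogonality of monomials, and the sign of a cubic.
The Rudin-Shapiro recursion can be run in any number of variables, its limiting ratio is always $\sqrt[4]{4/3}$, and this is already small enough.
We also show that $\sqrt[4]{4/3}$ is below the limit that Katz obtained, for every $n>1$.

\section{Introduction}

\subsection{History and Main Result}

A {\it Littlewood polynomial of size $s_1\times\cdots\times s_n$} is a sum
\[
f(z_1,\ldots,z_n)=\sum_{0\leq j_1<s_1}\cdots\sum_{0\leq j_n<s_n} \pm z_1^{j_1}\cdots z_n^{j_n}
\]
with any choice of signs.
We write $\|f\|_r$ for its $L^r$ norm with respect to the uniform probability measure on the torus $|z_1|=\cdots=|z_n|=1$.
The problem of making $\normrat{f}$ small for large degree goes back to Littlewood \cite{Littlewood-1966,Littlewood-1968}.
In communications theory it is known as the merit factor problem for binary sequences and arrays.\footnote{The {\it merit factor} of $f$ is $\Ltf{f}/(\Lff{f}-\Ltf{f})$, so the ratio $\sqrt[4]{4/3}$ corresponds to merit factor $3$.}

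In one variable, Littlewood \cite[Problem 19]{Littlewood-1968} found the limiting ratio $\sqrt[4]{4/3}$ for the Rudin-Shapiro polynomials.
Polynomials built from the Legendre symbol later gave $\sqrt[4]{7/6}$, in work of H\o holdt-Jensen \cite{Hoholdt-Jensen}, and then the following value.
\begin{theorem}[Jedwab-Katz-Schmidt {\cite[Theorem 1.1]{Jedwab-Katz-Schmidt}}]\label{univariate}
Let $c=1.1576\ldots$ be the smallest real root of $27x^3-498x^2+1164x-722$, and let $B_1=\sqrt[4]{c}$.
Then $\normrat{f}\to B_1$ along some sequence of univariate Littlewood polynomials whose degrees tend to infinity.
\end{theorem}
We need this theorem only for the definition of $B_1$.\footnote{The arXiv version of \cite{Katz} calls $B_1$ the largest real root of $27x^{12}-498x^8+1164x^4-722$. The bound $B_1<\sqrt[4]{22/19}$ stated there shows that the smallest positive root is meant. This reading also makes Theorem \ref{main} the stronger statement.}
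Norms are multiplicative on polynomials in disjoint sets of variables, so products of the polynomials in Theorem \ref{univariate} give the limit $B_1^n$ in $n$ variables.
Schmidt \cite{Schmidt} had earlier reached $\sqrt{7/6}$ in two variables.
The main result of Katz \cite[Theorem 1.2]{Katz} is that a limit strictly below $B_1^n$ is attainable whenever $n>1$.
We give a short proof of that result, with a limit that does not depend on $n$.
\begin{theorem}\label{main}
Let $n>1$.
There is a sequence of Littlewood polynomials $f(z_1,\ldots,z_n)$ along which the degree in every variable tends to infinity and
\[
\frac{\|f\|_4}{\|f\|_2}\to\sqrt[4]{4/3}<B_1^n.
\]
\end{theorem}

Katz takes his coefficients from the quadratic character of the field with $p^n$ elements.
He computes the limiting ratio by means of Gauss sums and the Weil bound, minimizes it over $2n$ real parameters, and compares the minima for different $n$.
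A second route was opened by a recent preprint of OpenAI \cite{OpenAI}, whose main theorem gives univariate Littlewood polynomials with $\|f\|_\infty/\|f\|_2\to 1$.
Their products have $\normrat{f}\to 1$ for every $n$, so we claim no record for the constant in Theorem \ref{main}.
That much deeper theorem is an existence result resting on hypergraph coloring, stationary phase, and discrepancy theory.
Our proof uses nothing from either route, and our polynomials are explicit.

\subsection{Rudin-Shapiro Polynomials}\label{construction}

Fix $n\geq 1$ and start from $P_0=Q_0=1$.
Suppose that $P_k$ and $Q_k$ are Littlewood polynomials of the same size $s_1\times\cdots\times s_n$.
Choose any {\it direction} $j\in\{1,\ldots,n\}$ and set
\begin{equation}\label{recursion}
P_{k+1}=P_k+z_j^{s_j}Q_k,\qquad Q_{k+1}=P_k-z_j^{s_j}Q_k.
\end{equation}
This places two arrays of signs side by side, so $P_{k+1}$ and $Q_{k+1}$ are again Littlewood polynomials of a common size, with $s_j$ doubled and the other sides unchanged.
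We call the $P_k$ {\it $n$-variable Rudin-Shapiro polynomials}.
For example, direction $1$ followed by direction $2$ gives $P_2=1+z_1+z_2-z_1z_2$.

The construction is not new.
For $n=1$ it is that of Golay \cite{Golay}, Shapiro \cite{Shapiro}, and Rudin \cite{Rudin}.
For $n>1$ it produces standard examples of Golay complementary array pairs, which were studied by L\"uke and by Dymond; see Jedwab-Parker \cite{Jedwab-Parker} for an account.

\subsection{Subsidiary Results}

Theorem \ref{main} comes from an exact formula.
\begin{theorem}\label{formula}
For every $n\geq 1$, every choice of directions, and every $k\geq 0$,
\[
\frac{\Lff{P_k}}{\Ltf{P_k}}=\frac{4}{3}-\frac{1}{3}\left(-\frac{1}{2}\right)^k.
\]
\end{theorem}
For $n=1$ this is Littlewood's calculation \cite[Problem 19]{Littlewood-1968}, which was extended by H\o holdt-Jensen-Justesen \cite{Hoholdt-Jensen-Justesen} and Borwein-Mossinghoff \cite{Borwein-Mossinghoff}.
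Our proof is that classical argument.
The closest multivariable work is that of Gulliver-Parker \cite{Gulliver-Parker} and Parker \cite{Parker}, who obtain the same limit when every step uses a new variable, so that $n$ grows while all degrees equal one.
What we add is the observation that the calculation also applies with $n$ fixed and all degrees growing, and that it then implies Katz's theorem, because $4/3<B_1^8=1.3402\ldots$.

Katz also identifies the limit $B_n$ attained by his best $n$-variable polynomials.
Written out, his value \cite[Theorem 1.5]{Katz} is the fourth root of the minimum of
\begin{equation}\label{Tn}
T_n(x)=-2\left(\frac{2x}{3}\right)^n+2\left(1+2\Big(1-\frac{1}{x}\Big)^2\right)^n+2^n\left(1-\frac{1}{2x}\right)^{2n}
\end{equation}
on the interval $1<x<1+\frac{3}{8}\left(\frac{3}{4}\right)^n$.
We take this as the definition of $B_n$, and show that nothing quantitative is lost by the simpler construction.
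\begin{theorem}\label{comparison}
Let $n>1$.
\begin{enumerate}[(i)]
\item\label{below} We have $\sqrt[4]{4/3}<B_n$.
\item\label{every} Every real $\rho\geq\sqrt[4]{4/3}$, and in particular $\rho=B_n$, is the limit of $\normrat{f}$ along a sequence of $n$-variable Littlewood polynomials whose degrees in all variables tend to infinity.
\end{enumerate}
\end{theorem}
Katz's subsidiary theorems on the norms of character polynomials are of independent interest. We neither use nor reprove them.

\subsection{Organization of this Paper}

Section \ref{notation} fixes notation.
Theorem \ref{formula} is proved in Section \ref{norms}, and Section \ref{mainproof} deduces Theorem \ref{main} from it.
Section \ref{comparisonproof} contains the proof of Theorem \ref{comparison}, which is not needed for the main result.

\section{Notation and Conventions}\label{notation}

We regard Laurent polynomials as functions on the torus, where $\conj{z_j}=z_j^{-1}$, and write $\int g$ for the mean of $g$ over the torus.
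The Laurent monomials are orthonormal, so $\Ltt{f}$ is the number of terms of a Littlewood polynomial $f$.
In particular, $\Ltt{P_k}=2^k$.

\section{$L^4$ Norms via the Parallelogram Law}\label{norms}

\begin{proof}[Proof of Theorem \ref{formula}]
By the parallelogram law, each step \eqref{recursion} doubles $|P_k|^2+|Q_k|^2$.
Hence
\[
|P_k|^2+|Q_k|^2=2^{k+1}
\]
everywhere on the torus.
With $j$ and $s_j$ as in \eqref{recursion}, put $h=z_j^{s_j}Q_k\conj{P_k}$, so that
\[
|P_{k+1}|^2=2^{k+1}+h+\conj{h}.
\]
Since $P_k$ has degree less than $s_j$ in $z_j$, the exponent of $z_j$ is positive in every monomial of $h$ and negative in every monomial of $\conj{h}$.
The three summands on the right are therefore mutually orthogonal, and
\begin{align*}
\Lff{P_{k+1}}
&=4^{k+1}+2\int|P_k|^2|Q_k|^2\\
&=4^{k+1}+2\int|P_k|^2\left(2^{k+1}-|P_k|^2\right)\\
&=2\cdot 4^{k+1}-2\Lff{P_k}.
\end{align*}
So the ratios $r_k=\Lff{P_k}/4^k$ satisfy $r_{k+1}=2-r_k/2$, that is, $r_{k+1}-\frac43=-\frac12\left(r_k-\frac43\right)$.
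The formula follows from $r_0=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Choose the directions $1,\ldots,n,1,\ldots,n,\ldots$ in rotation.
Then the degree of $P_k$ in each variable tends to infinity, and $\normrat{P_k}\to\sqrt[4]{4/3}$ by Theorem \ref{formula}.

Let $g(x)=27x^3-498x^2+1164x-722$.
For $x\leq 2/\sqrt{3}<7/6$ we have $g'(x)\geq 1164-996x>0$, and so
\[
g(x)\leq g(2/\sqrt{3})=800\sqrt{3}-1386<0,
\]
the last inequality being $1920000<1920996$ after squaring.
Thus the root $c$ of $g$ exceeds $2/\sqrt{3}$, and for $n>1$ we obtain $B_1^{4n}=c^n\geq c^2>4/3$. \qed

\section{Proof of Theorem \ref{comparison}}\label{comparisonproof}

\subsection{Proof of Theorem \ref{comparison}(\ref{below})}

For $n\geq 2$ we have $\frac38\left(\frac34\right)^n<\frac14$, so it suffices to show that $T_n(x)>4/3$ for $1\leq x\leq 5/4$.
Fix such an $x$ and put
\[
u=1-\frac{1}{x},\qquad a=\frac{2x}{3},\qquad \phi=1+2u^2,\qquad \psi=\frac{(1+u)^2}{2}.
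\]
Then $0\leq u\leq 1/5$, and \eqref{Tn} reads $T_n(x)=-2a^n+2\phi^n+\psi^n$.
\begin{step}
We reduce to $n=2$.
Since $2/3\leq a\leq 5/6$, we have $2a(1-a)\geq 5/18>1/4$, while $\psi(1-\psi)\leq 1/4$.
Also $1+u\leq 1/(1-u)=x$, so $0<\psi\leq\frac35(1+u)<a$.
As $\phi\geq 1$, it follows that for $n\geq 2$,
\[
T_{n+1}(x)-T_n(x)\geq 2a^n(1-a)-\psi^n(1-\psi)\geq\frac{a^{n-1}-\psi^{n-1}}{4}>0.
\]
\end{step}
\begin{step}
We treat $n=2$.
Substituting $u=1-1/x$ verifies the identity $x^2=1+2u+(x^2+2x)u^2$, and $x^2+2x\leq 65/16<9/2$.
Therefore
\begin{align*}
T_2(x)
&\geq-\frac89\left(1+2u+\frac92u^2\right)+2(1+4u^2)+\frac{1+4u+6u^2}{4}\\
&=\frac{49}{36}-\frac79u+\frac{11}{2}u^2\\
&=\frac{49}{36}-\frac{49}{1782}+\frac{11}{2}\left(u-\frac{7}{99}\right)^2.
\end{align*}
This exceeds $4/3$, because $49/1782<49/1764=1/36$. \qed
\end{step}

\subsection{Proof of Theorem \ref{comparison}(\ref{every})}

Let $P_k$ be as in Section \ref{mainproof}.
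These polynomials settle the case $\rho=\sqrt[4]{4/3}$, so let $\rho$ be larger.
Write $N=2^k$, and let $J_k$ be the Littlewood polynomial of the same size as $P_k$ with all signs positive.
The square $J_k^2$ has at most $2^nN$ nonzero coefficients, and they sum to $N^2$.
By the Cauchy-Schwarz inequality, $\Lff{J_k}=\Ltt{J_k^2}\geq N^3/2^n$, and so $\normrat{J_k}\to\infty$.
Hence for all large $k$,
\[
\normrat{P_k}<\rho<\normrat{J_k}.
\]
Now pass from $P_k$ to $J_k$ by changing one sign at a time.
Each change preserves the $L^2$ norm $\sqrt{N}$ and, by the triangle inequality, alters the $L^4$ norm by at most $2$.
Some polynomial $f_k$ along the way therefore has $\normrat{f_k}$ within $2/\sqrt{N}$ of $\rho$, and these $f_k$ form the required sequence. \qed

\end{document}
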